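\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\title{Ellipses and segments on the joint numerical range\\ of three hermitian $4\times4$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
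\maketitle

\begin{abstract}
We count the faces of positive dimension of the joint numerical range $W$ of three hermitian matrices of order four. Pikul et al.\ found the fifteen possible configurations of non-elliptic two-dimensional faces. For each of them we determine exactly which numbers of ellipses and segments can accompany it, with no genericity assumption. This gives 114 classes, all of which occur. In particular, $W$ has at most ten two-dimensional faces and never exactly nine. Secondly, we realize all configurations of at most eight nodes that Hels{\o} conjectured for quartic surfaces with a definite hermitian determinantal representation. Thirdly, for matrices of any order $n$ we show that $W$ has at most $\binom{n+1}{3}$ two-dimensional faces.
\end{abstract}

\section{Introduction}

The \emph{joint numerical range} of hermitian $n\times n$ matrices $A_1,A_2,A_3$ is
\[
W=\{(\tr\rho A_1,\tr\rho A_2,\tr\rho A_3)^\top:\rho\ge0,\ \tr\rho=1\}\subset\R^3 .
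\]
This compact convex set collects the expected values of three observables of an $n$-level quantum system. A flat portion of its boundary signals a degenerate ground state of a linear combination of the observables. We assume throughout that $\dim W=3$.

For $n=3$, Szyma\'nski, Weis and \.Zyczkowski \cite{SWZ} showed that the proper faces of positive dimension are ellipses and segments, and they listed the possible configurations. (An ellipse always means a filled ellipse.) For $n=4$, a two-dimensional face is the numerical range of a matrix of order at most three. By Kippenhahn's classification \cite{Kip,KRS}, a non-elliptic one has $0$, $1$, $2$ or $3$ segments on its boundary. It has none exactly when the determinantal cubic of the matrix is smooth. Following \cite{PSSWZ}, we call these four shapes \emph{oval}, \emph{loaf}, \emph{droplet} and \emph{triangle}. The main theorem of Pikul, Spitkovsky, Szyma\'nski, Weis and \.Zyczkowski \cite{PSSWZ} says that they occur in exactly fifteen combinations. It does not count ellipses or segments.

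The available results on ellipses come from the geometry of quartic surfaces, as an elliptic face typically corresponds to a node of $\det(u_0I+\sum u_iA_i)=0$. For generic real symmetric matrices the number of ellipses is even and at most ten, by Degtyarev and Itenberg \cite{DI} and Ottem et al.\ \cite{ORSV}. Hels{\o} and Ranestad \cite{HR} treat the general members of the rational families of real symmetric quartics. Hels{\o} \cite{Hel} shows that a determinantal quartic with only isolated simple singularities has at most eight points of rank two, unless it is a symmetroid. Examples with three, five and six ellipses appear in \cite{PSSWZ}. None of these results covers all hermitian triples.

\begin{definition}[Numbers of faces]\label{def}
A one-dimensional face of $W$ is a \emph{free segment} if it lies in no two-dimensional face. We write $a$ for the number of non-elliptic two-dimensional faces, $e$ for the number of elliptic faces, and $s\in\{0,1,\dots,\infty\}$ for the number of free segments.
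\end{definition}

Every other one-dimensional face is an edge of a non-elliptic face. Our main result, Theorem~\ref{thm:main}, states that Table~\ref{tab} lists exactly the possibilities for $n=4$.

\begin{table}[htb]
\centering\small
\begin{tabular}{r|l|l|l|r}
row & non-elliptic faces & pairs with $s<\infty$ & $s=\infty$ & classes\\\hline\hline
0 & none & $e+2s\le10$, except $(9,0)$, $(0,5)$ & $e\le4$ & 39\\
1 & oval & $e+2s\le6$ & $e=0$ & 17\\
2 & loaf & $e+2s\le5$ & -- & 12\\
3 & two loaves & $e+2s\le3$ & -- & 6\\
4 & loaf, droplet & $e+2s\le2$ & -- & 4\\
5 & loaf, triangle & $e\le1$, $s=0$ & $e=0$ & 3\\
6 & droplet & $e+2s\le4$, except $(0,2)$ & $e\le3$ & 12\\
7 & two droplets & $e\le1$, $s=0$ & $e\le2$ & 5\\
8 & three droplets & $e\le1$, $s=0$ & -- & 2\\
9 & droplet, triangle & -- & $e\le1$ & 2\\
10 & droplet, two triangles & -- & $e=0$ & 1\\
11 & two droplets, triangle & $e=s=0$ & -- & 1\\
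12 & triangle & $e\le3$, $s=0$ & $e\le2$ & 7\\
13 & two triangles & -- & $e\le1$ & 2\\
14 & four triangles & $e=s=0$ & -- & 1\\\hline
\end{tabular}
\caption{The possible pairs $(e,s)$ for $n=4$. The rows are the fifteen classes of \cite{PSSWZ}, numbered as there. A dash means that the case does not occur.}
\label{tab}
\end{table}

Section~\ref{sec:prelim} translates faces into singular matrices. Section~\ref{sec:nonell} treats ranges with a non-elliptic face and recovers the fifteen classes along the way. Section~\ref{sec:numbers} treats the other ranges and concludes with Theorem~\ref{thm:main}. Its tool is a hermitian version of Cayley's projection from a node, which is used for symmetric matrices in \cite{ORSV}. Section~\ref{sec:examples} constructs the examples for rows 0 and 1. In Section~\ref{sec:helso} we prove the existence assertion of Hels{\o}'s conjecture \cite[Conjecture~1.3]{Hel}. Section~\ref{sec:higher} bounds the number of faces for every $n$.

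\section{Faces and singular matrices}\label{sec:prelim}

A \emph{web} is a four-dimensional real vector space $V$ of hermitian $n\times n$ matrices that contains a positive definite matrix. The web of $W$ is spanned by $I,A_1,A_2,A_3$, and every web is congruent to one of this form. A congruence $M\mapsto T^*MT$ replaces $W$ with a projective image. It therefore preserves the shapes and numbers of faces, and we use congruences freely.

We recall some standard facts, see \cite[Section~2]{PSSWZ}. A nonzero singular $M\ge0$ in $V$ exposes the face $F_M$, the image of the density matrices supported on $\ker M$. All nonempty proper exposed faces arise in this way, and
\begin{equation}\label{eq:faces}
F_M\subset F_{M'}\iff\ker M\subset\ker M',\qquad \dim F_M=\dim(V|_{\ker M})-1 .
\end{equation}
Here $V|_{\ker M}$ is the space of restricted hermitian forms. If $\dim\ker M\le2$, then $F_M$ is a point, a segment or an ellipse.

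Maximal proper faces are exposed. Those of positive dimension are the two-dimensional faces and the free segments. If $\ker M\subset\ker M'$ and $M'$ is not a multiple of $M$, then some $M-cM'$ with $c>0$ is nonzero, positive semidefinite and has a larger kernel than $M$. Hence a maximal face determines $M$ up to a scalar. Also, a matrix of rank two exposes a non-maximal face if and only if it is a sum of two rank-one matrices of $V$.

Let $Z_r\subset\P(V\otimes\C)=\P^3$ be the scheme defined by the minors of order $n-r+1$. If $M$ has corank $r$, let $m(M)$ be the length of $Z_r$ at $[M]$, which is $\infty$ if this point is not isolated.

\begin{lemma}\label{lem:local}
Let $M\ge0$ be a nonzero matrix in $V$ of corank $r\ge1$. The tangent space of $Z_r$ at $[M]$ has dimension $2-\dim F_M$. Thus $\dim F_M=2$ if and only if $m(M)=1$, and $m(M)\ge2$ if $F_M$ is a segment. If $F_M$ is a free segment and $m(M)=\infty$, then $s=\infty$.
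\end{lemma}

\begin{proof}
Near $[M]$, the scheme $Z_r$ is defined by the entries of the Schur complement of an invertible principal submatrix of order $n-r$. The differential of this Schur complement is the restriction to $\ker M$. With \eqref{eq:faces} this proves all but the last claim. It also shows that there are finitely many two-dimensional faces.

If $F_M$ is a segment and $m(M)=\infty$, then $Z_r$ is a smooth curve near $[M]$, defined over $\R$. Its real points near $[M]$ are semidefinite of corank $r$ and expose segments. Suppose a sequence of them converges to $[M]$ and exposes segments that are not free. Along a subsequence these lie in one two-dimensional face $F_{M'}$. The kernels converge to $\ker M$, so $F_M\subset F_{M'}$. Hence, if $F_M$ is free, all nearby real points expose free segments, and these are mutually distinct.
\end{proof}

Until the end of Section~\ref{sec:helso} we take $n=4$. Let $E_1,\dots,E_4$ be the diagonal matrix units. If $V$ contains a matrix of rank one, we may assume that it is $E_4$ and write the elements of $V$ as
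\begin{equation}\label{eq:rankone}
M(x,t)=\begin{bmatrix}B(x)&b(x)\\ b(x)^*&t\end{bmatrix},\qquad x\in\R^3,\ t\in\R,
\end{equation}
with $B$ and $b$ linear in $x$. The cone over $F_{E_4}$ is dual to $K=\{x:B(x)\ge0\}$.

\begin{lemma}\label{lem:rankone}
Let $x\neq0$. Some $M(x,t)$ is positive semidefinite of rank at most two if and only if $x\in\partial K$ and $b(x)\perp\ker B(x)$. In that case one of the following holds.
\begin{enumerate}
\item[(a)] $B(x)$ has rank two and $t$ is unique. The curve $\det B=0$ is smooth at $[x]$. Let $v$ be a nonvanishing analytic kernel vector of $B$ along this real curve, and put $h=v^*b$. Then $M(x,t)$ exposes an ellipse if $h$ has a simple zero at $[x]$, and a segment otherwise.
\item[(b)] $B(x)$ has rank one. Then $M(x,t)$ has rank one for the least admissible $t$, and larger $t$ give non-maximal faces.
\end{enumerate}
\end{lemma}

\begin{proof}
Schur complements give the first claim and (b). The case $B(x)=0$ is impossible, as it forces $M(x,0)=0$. In (a), the Schur complement of a definite $2\times2$ principal submatrix of $B$ in $M$ has diagonal entries $\lambda(x)$ and $t-\kappa(x)$. Here $\lambda$ is a local equation of $\det B=0$. Its differential is a nonzero multiple of $v^*B(\cdot)v$, which is not zero because $B$ takes a definite value. On $\lambda=0$ the off-diagonal entry is $h$, up to a nonvanishing factor. Now apply Lemma~\ref{lem:local}.
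\end{proof}

\section{Ranges with a non-elliptic face}\label{sec:nonell}

A non-elliptic face $F$ is exposed by a matrix of rank one. So we use \eqref{eq:rankone} with $F=F_{E_4}$.

\begin{lemma}\label{lem:oval}
Let the cubic $C=\{\det B=0\}$ be smooth. As $b$ runs through the triples of complex linear forms, $h=h_b$ runs through all sections of a line bundle $L$ of degree six on $C$. Consequently, if $F$ is an oval, then $a=1$, and $e+2s\le6$ or $(e,s)=(0,\infty)$.
\end{lemma}

\begin{proof}
The matrix $B$ has rank two everywhere on $C$. So the cokernel $L$ in
\[
0\to\cO_{\P^2}^{\,3}\xrightarrow{\,B\,}\cO_{\P^2}(1)^3\to L\to0
\]
is a line bundle on $C$. The cohomology sequence shows that $b\mapsto h_b$ is onto $H^0(L)$, that $h^0(L)=6$, and that $h^1(L)=0$. Hence $\deg L=6$. The last claim follows from Lemma~\ref{lem:rankone}.
\end{proof}

For the rest of this section, $F$ has a segment on its boundary. The segment is exposed in $F$ by a rank-one value of $B$, which we take to be $\diag(0,0,1)$. The leading $2\times2$ blocks of $B$ span a plane containing a definite matrix, so they can be diagonalized simultaneously. Adding multiples of earlier rows and columns to later ones gives, with $x=(x_1,x_2,u)$,
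\begin{equation}\label{eq:normal}
M=\begin{bmatrix}
x_1&0&\beta_1x_2&\gamma_1x_2+\alpha_1u\\
*&x_2&\beta_2x_1&\gamma_2x_1+\alpha_2u\\
*&*&u&\delta_1x_1+\delta_2x_2\\
*&*&*&t
\end{bmatrix}.
\end{equation}
Conversely, every choice of the eight complex parameters defines a web. The boundary of $K$ consists of the following rays.
\begin{itemize}
\item The \emph{arc} $x=(1,\tau,u)$ with $\tau>0$ and $u=|\beta_1|^2\tau^2+|\beta_2|^2/\tau$. Here $B$ has rank two, $v=(-\beta_1\tau,-\beta_2/\tau,1)^\top$, and
\begin{equation}\label{eq:h}
h=\delta_1+\delta_2\tau-\bar\beta_1\tau(\gamma_1\tau+\alpha_1u)-\bar\beta_2\tau^{-1}(\gamma_2+\alpha_2u).
\end{equation}
\item If $\beta_2=0$, the \emph{edge} $x_2=0$, $x_1,u>0$, where $h=\gamma_2x_1+\alpha_2u$. If $\beta_1=0$, the edge $x_1=0$, $x_2,u>0$, where $h=\gamma_1x_2+\alpha_1u$.
\item The rays where $B$ has rank one. These are $(0,0,1)$, then $(1,0,0)$ if $\beta_2=0$, and $(0,1,0)$ if $\beta_1=0$.
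\end{itemize}
The rays of rank one correspond to the segments of $F$. So $F$ is a loaf, a droplet or a triangle when none, one or both of $\beta_1,\beta_2$ vanish. A rank-one matrix of $V$ lies over such a ray if and only if, respectively,
\begin{equation}\label{eq:pairs}
\alpha_1=\alpha_2=0,\qquad \gamma_2=\delta_1=0,\qquad \gamma_1=\delta_2=0 .
\end{equation}
That matrix is then a multiple of $E_3$, $E_1$ or $E_2$, respectively.

\begin{lemma}\label{lem:single}
If all rank-one matrices in $V$ are multiples of $E_4$, then the possible pairs $(e,s)$ are exactly those in rows 2, 6 and 12 of Table~\ref{tab}.
\end{lemma}

\begin{proof}
All segments from Lemma~\ref{lem:rankone}(a) are free. So $e$ counts the simple zeros of $h$ on the arc and edges, and $s$ counts the other zeros. The only constraint is that the applicable conditions \eqref{eq:pairs} fail.

For a loaf, $\tau^2h$ is an arbitrary polynomial of degree at most five whose coefficients of $1$ and $\tau^5$ do not both vanish. This gives exactly the pairs with $e+2s\le5$, since unwanted roots can be placed at $\tau=-1$.

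For a droplet, say with $\beta_2=0$, we have a polynomial of degree at most three on the arc and a linear form on the edge. Their coefficients are independent, and they cannot both vanish identically. If neither does, we get $e\le4$, $s=0$ or $e\le2$, $s=1$. If the linear form vanishes we get $e\le3$, $s=\infty$, and if the polynomial vanishes we get $e\le1$, $s=\infty$. All these cases occur with the extreme coefficients of each nonzero polynomial different from zero, so the constraint is met.

For a triangle we have three independent linear forms, at most one of which vanishes identically. In the same way this gives exactly $e\le3$, $s=0$ and $e\le2$, $s=\infty$.
\end{proof}

\begin{lemma}\label{lem:several}
If $V$ contains a rank-one matrix that is not a multiple of $E_4$, then the possibilities are exactly those in rows 3--5, 7--11, 13 and 14 of Table~\ref{tab}.
\end{lemma}

\begin{proof}
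That matrix lies over a ray corresponding to a segment of $F$. We derive \eqref{eq:normal} from this segment, so that $\alpha_1=\alpha_2=0$. The form \eqref{eq:normal} is now preserved by exchanging the indices $1,2$ or the indices $3,4$. In particular $F_{E_3}$ is non-elliptic, and $\gamma_1,\gamma_2$ determine its shape. On the arc,
\[
p(\tau):=\tau h=-\bar\beta_2\gamma_2+\delta_1\tau+\delta_2\tau^2-\bar\beta_1\gamma_1\tau^3 .
\]
All rank-one matrices of $V$ are diagonal, hence so are the rank-two matrices exposing non-maximal faces. Therefore each positive zero of $p$ gives a maximal face, unless $E_1,E_2\in V$.

The edge $x_1=0$ carries zeros of $h$ only if $\beta_1=\gamma_1=0$, and then $h$ vanishes on all of it. In that case it gives infinitely many free segments if $\delta_2\ne0$. If $\delta_2=0$, it gives no maximal face, and $E_2\in V$. The edge $x_2=0$ behaves in the same way, with $\beta_2,\gamma_2,\delta_1$ and $E_1$.

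Suppose first that $E_1,E_2\notin V$. Up to symmetry there are seven cases.
\begin{center}\small
\begin{tabular}{l|c|l|c}
zeros among $\beta_i,\gamma_i$ & row & $p$ is an arbitrary polynomial & edge of segments\\\hline
none & 3 & of degree $3$ with $p(0)\ne0$ & no\\
$\gamma_1$ & 4 & of degree $\le2$ with $p(0)\ne0$ & no\\
$\gamma_1,\gamma_2$ & 5 & $\tau(\delta_1+\delta_2\tau)$ & no\\
$\beta_1,\gamma_2$ & 7 & $\tau(\delta_1+\delta_2\tau)$ & no\\
$\beta_1,\gamma_1$ & 7 & of degree $2$ with $p(0)\neq0$ & yes\\
$\beta_1,\gamma_1,\gamma_2$ & 9 & $\tau(\delta_1+\delta_2\tau)$ with $\delta_2\ne0$ & yes\\
all four & 13 & $\tau(\delta_1+\delta_2\tau)$ with $\delta_1\delta_2\ne0$ & yes
\end{tabular}
\end{center}
Counting the positive zeros of $p$ gives the entries of these rows.

Otherwise we may assume $E_2\in V$, that is, $\beta_1=\gamma_1=\delta_2=0$. The indices $2,3,4$ now play symmetric roles. The faces exposed by $E_4,E_3,E_2$ are triangles or droplets according to whether $\beta_2,\gamma_2,\delta_1$, respectively, vanish or not. We have $p=-\bar\beta_2\gamma_2+\delta_1\tau$. If none of the three numbers vanishes, then $s=0$ and $e$ is $0$ or $1$ (row 8). If exactly one vanishes, say $\delta_1$, then $e=s=0$ (row 11). If exactly two vanish, say $\beta_2$ and $\gamma_2$, then $e=0$ and the edge $x_2=0$ gives $s=\infty$ (row 10). If all vanish, $W$ is a tetrahedron (row 14).
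\end{proof}

\section{Numbers of ellipses and segments}\label{sec:numbers}

In the lemmas of this section $W$ has no non-elliptic face. So every one-dimensional face is free.

\begin{lemma}\label{lem:withrankone}
If $V$ contains a matrix of rank one, then $(e,s)$ is allowed by row 0.
\end{lemma}

\begin{proof}
We use \eqref{eq:rankone} and Lemma~\ref{lem:rankone}. Suppose first that some rank-one matrix, say $E_4$, exposes an ellipse. Then $\partial K$ is the cone over a conic, and $\det B$ is the equation of this conic times a linear form. The linear form has no zero in the interior of $K$. So $B$ has rank one on at most one ray of $\partial K$, which contributes at most one maximal face. Take a row of $\adj B$ that does not vanish identically on the conic. Its product with $b$ is a cubic form, and is locally a multiple of $h$. So $h$ vanishes identically or has at most six zeros, counted with multiplicity. Thus either $e\le2$ and $s=\infty$, or $1\le e\le8$ and $e+2s\le9$.

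If some rank-one matrix, say $E_4$, exposes a point, then each $B(x)$ is a multiple of one definite matrix. Hence $e=s=0$.

Finally, let all rank-one matrices expose segments. In suitable coordinates $B=x_1B_1+x_2B_2$ and $K=\{x_1,x_2\ge0\}$. On each of the two open half-planes in $\partial K$ the kernel of $B$ is constant. So the condition $b(x)\perp\ker B(x)$ is linear there, and it holds on at most one ray or on all rays. In the latter case all maximal faces over the half-plane are segments. Hence $e\le2$, and $e+2s\le6$ or $s=\infty$.
\end{proof}

Assume now that $V$ has no matrix of rank one and that $e+s>0$. As a \emph{center} we choose a matrix $M_0$ that exposes an ellipse if $e>0$, and a segment otherwise. After a congruence, $M_0=\diag(0,0,1,1)$ and the elements of $V$ are
\begin{equation}\label{eq:ranktwo}
M(x,t)=\begin{bmatrix}P(x)&Q(x)\\Q(x)^*&R(x)+tI\end{bmatrix},\qquad
P=\begin{bmatrix}x_1&x_3\\x_3&x_2\end{bmatrix}\ \text{ or }\ P=\begin{bmatrix}x_1&0\\0&x_2\end{bmatrix},
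\end{equation}
for an ellipse or a segment, respectively. Put $q=\det P$ and
\[
N=qR-Q^*\adj(P)Q,\qquad f_1=\tfrac12(N_{11}-N_{22}),\qquad f_2+\ii f_3=N_{12}.
\]
The real cubic forms $f_1,f_2,f_3$ define a scheme $Y\subset\P^2$. A unitary change of the last two basis vectors rotates $(f_1,f_2,f_3)$, and every rotation arises in this way. Let $D\subset\R\P^2$ be the set of $[x]$ with $0\neq P(x)\ge0$. Let $D^\circ$ be the part where $P(x)>0$, and let $\partial D=D\setminus D^\circ$. On $\partial D$ we have $\adj P=vv^\top$ with $v$ real, and so
\begin{equation}\label{eq:w}
N=-w^*w,\qquad w=(w_1,w_2)=v^\top Q .
\end{equation}

\begin{lemma}\label{lem:proj}
The map $[M(x,t)]\mapsto[x]$ is a bijection from the semidefinite rank-two points other than $[M_0]$ onto $Y\cap D$.
\begin{enumerate}
\item[(a)] At a point of $Y\cap D^\circ$, the length of $Y$ is $m(M)$.
\item[(b)] At a point of $Y\cap\partial D$, some linear combination of the $f_i$ defines a smooth curve tangent to the conic $q=0$. The length of $Y$ there is at least two. The face $F_M$ is an ellipse or a segment, and in the second case the length is at least three.
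\item[(c)] If $Y$ contains a component of the conic, then all points of $\partial D$ on this component give segments.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M(x,t)\ge0$ with $x\ne0$. If $P(x)=0$, then $Q(x)=0$ and some $M(x,t')$ has rank one. So $[x]\in D$. Over $D^\circ$, the Schur complement of $P$ is $N/q+tI$. This proves the bijection there, and (a).

Near a point of $\partial D$ we may assume $P_{22}>0$. The Schur complement of this entry is
\[
\begin{bmatrix}u&\omega\\ \omega^*&R'+tI\end{bmatrix},\qquad\text{where}\quad u=q/P_{22},\quad N=P_{22}(uR'-\omega^*\omega).
\]
At the given point $u=0$. Both membership in $Y$ and the existence of a semidefinite $M(x,t)$ of rank at most two are equivalent to $\omega=0$. In that case $R'$ is not scalar, as $V$ has no matrix of rank one. So we may assume $R'=\diag(c_1,c_2)$ at the point, with $c_1<c_2$. The only admissible value of $t$ is $-c_1$.

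Take local coordinates $(u,y)$ centered at the point, and let $(a_1,a_2)=\partial\omega/\partial y$ there. The linear part of $f_1$ is a nonzero multiple of $u$. On the curve $f_1=0$ we therefore have $u=O(y^2)$ and
\[
N_{12}/P_{22}=-\bar a_1a_2y^2+O(y^3).
\]
So the length is at least two, and at least three if $a_1=0$. To first order, the local equations of $Z_2$ are $u$, $R'_{11}+t$, and the real and imaginary parts of $\omega_1$. By Lemma~\ref{lem:local}, the face is an ellipse if $a_1\ne0$ and a segment if $a_1=0$. In the situation of (c), $\omega$ vanishes along $u=0$, so $a_1=0$.
\end{proof}

\begin{lemma}\label{lem:infinite}
If $Y$ is infinite, then $e+2s\le8$, or $s=\infty$ and $e\le4$.
\end{lemma}

\begin{proof}
If all $f_i$ vanish, then $e\le1$ and $s=\infty$. Otherwise let $g$ be their greatest common divisor, a real form of degree $d\in\{1,2,3\}$. The part of $Y$ outside $g=0$ has length at most $(3-d)^2$ by B\'ezout's theorem. By Lemmas~\ref{lem:local} and~\ref{lem:proj}(a), a point of $D^\circ$ on $g=0$ gives no ellipse, and it gives a segment only if $s=\infty$.

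If $g$ and $q$ have a common factor, then $s=\infty$ by Lemma~\ref{lem:proj}(c). If also $e>0$, then $q$ is irreducible, so $d\ge2$ and no ellipse lies over $\partial D$. Hence $e\le2$.

Let $g$ and $q$ be coprime. By Lemma~\ref{lem:proj}(b), the curve $g=0$ is tangent to the conic wherever it meets $\partial D$. So there are at most $d$ such points. If $s<\infty$, it follows that
\[
e+2s\le2+2d+(3-d)^2\le8 .
\]
If $s=\infty$ and $e>0$, then $g=0$ meets the open disk $D^\circ$. A line meeting $D^\circ$ crosses $\partial D$ transversally, so $d\ge2$. Hence $e\le1+d+(3-d)^2=4$.
\end{proof}

We shall use the following classical facts \cite{EGH}. If two plane cubics meet in a finite scheme, then every cubic containing this scheme belongs to their pencil. If they meet in nine distinct points, then every cubic through eight of them contains the ninth (Cayley--Bacharach).

\begin{lemma}\label{lem:finite}
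If $Y$ is finite, then $e+2s\le10$ and $(e,s)\ne(9,0),(0,5)$.
\end{lemma}

\begin{proof}
Two general combinations of the $f_i$ have no common factor, so $Y$ has length at most nine. If $e>0$, Lemma~\ref{lem:proj} gives $(e-1)+2s\le9$. If $e=0$, then $Y$ also contains $o=(0:0:1)\notin D$, so $1+2(s-1)\le9$. It remains to exclude two pairs.

\emph{The pair $(9,0)$.} By Lemma~\ref{lem:infinite}, $Y$ is finite for each of the nine centers. Call two ellipses adjacent if the kernels of their exposing matrices have a common nonzero vector. The ellipses adjacent to the center are those over $\partial D$, and each has length at least two in $Y$. So every ellipse has at most one neighbor. As nine is odd, we can choose a center with no neighbor. Then $Y$ has eight reduced points in $D^\circ$.

Two general real combinations of the $f_i$ meet transversally in these eight points, hence also in a ninth real point. By the facts above, the $f_i$ span a pencil and $Y$ consists of these nine reduced points. After a rotation, $f_3=0$. The ninth point is not in $D^\circ$, as it would give a tenth ellipse. It is not in $\partial D$, as it is reduced. Thus $Y$ misses the complex conic $q=0$.

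Parametrize the conic by $\adj P=vv^\top$. Then $w_1,w_2$ in \eqref{eq:w} are binary cubic forms in $v$ without a common complex zero. Since $f_3=0$, the product $\bar w_1w_2$ is real for real $v$. So $w_1$ and $w_2$ are real forms up to a common constant of modulus one, which we drop. On $\partial D$ this gives
\[
\phi:=f_1+\ii f_2=-\tfrac12(w_1+\ii w_2)^2 .
\]
The circle $\partial D$ is traversed once as $v$ turns by $\pi$, and $w(-v)=-w(v)$. So $\phi$ has odd winding number along $\partial D$. But $\phi$ has exactly eight zeros in the disk, each of local degree $\pm1$. This is a contradiction.

\emph{The pair $(0,5)$.} Now equality holds in the length estimate. So $Y$ consists of the reduced point $o$ and four points of length two, which lie in $D^\circ$ by Lemma~\ref{lem:proj}(b). As $Y$ has length nine, it is the intersection of two cubics, and again we may assume $f_3=0$.

On the line $x_1=0$ we have $N=-x_2w^*w$, where $w$ is the first row of $Q$. The linear forms $w_1,w_2$ have no common complex zero on this line. Indeed, a common zero other than $o$ would be a further point of $Y$. A common zero at $o$ would make $Y$ non-reduced there. As before, $\phi=f_1+\ii f_2$ equals $-\frac12x_2\ell^2$ on this line, where $\ell:\R^2\to\C$ is a real-linear isomorphism.

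Consider $\phi$ on the hemisphere $x_1\ge0$ of the unit sphere, with small half-disks around $(0,0,\pm1)$ removed. As their radius tends to zero, the argument of $\phi$ changes by $\pm4\pi$ in total along the two long boundary arcs. Since $\phi$ is odd, it has the same invertible linear part in $(x_1,x_2)$ at both points $(0,0,\pm1)$. The two small arcs run through the same half-circle in opposite directions, so their contributions cancel in the limit. The winding number along the boundary is therefore $\pm2$. But the only zeros inside are the four points of length two. Each is a fold, of local degree zero. This is again a contradiction.
\end{proof}

These lemmas give the classification.

\begin{theorem}\label{thm:main}
Let $W$ be a three-dimensional joint numerical range of three hermitian $4\times4$ matrices. Its non-elliptic faces, its number $e$ of elliptic faces and its number $s$ of free segments form one of the 114 combinations in Table~\ref{tab}. Every one of these combinations occurs.
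\end{theorem}

\begin{proof}
Lemmas~\ref{lem:single} and~\ref{lem:several} prove both directions for rows 2--14. The restrictions in row 1 are Lemma~\ref{lem:oval}. Those in row 0 follow from Lemmas~\ref{lem:withrankone}, \ref{lem:infinite} and~\ref{lem:finite}. The entries of rows 0 and 1 are realized in Section~\ref{sec:examples}.
\end{proof}

\begin{corollary}
The possible numbers of two-dimensional faces of $W$ are $0,1,\dots,8$ and $10$, and the same holds for elliptic faces. If $W$ has a non-elliptic face, then it has at most seven two-dimensional faces. The shapes and numbers of the two-dimensional faces alone divide the ranges into 53 classes.
\end{corollary}

\section{Examples}\label{sec:examples}

We first prescribe the zeros of $h$ on a smooth cubic, which settles row 1. We then perturb a block diagonal web to settle row 0.

\begin{example}[Two nets]\label{ex:nets}
Let
\[
H_\mu(x)=\begin{bmatrix}\mu x_1&x_3&x_2\\x_3&\mu x_2&x_1\\x_2&x_1&\mu x_3\end{bmatrix},\qquad
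\det H_\mu=(\mu^3+2)x_1x_2x_3-\mu(x_1^3+x_2^3+x_3^3).
\]
We call $B=-H_{-3}$ the \emph{even net} and $B=H_2$ the \emph{odd net}. Both are positive definite at $(1,1,1)$. Both cubics are smooth, since $(\mu^3+2)^3\ne27\mu^3$. Let $O\subset\R\P^2$ be the oval defined by $\partial K$. It lies in the triangle $x_i\ge0$.

All nonzero real sections of $L$ have the same parity of zeros on $O$, counted with multiplicity. Take $b=(x_1+x_2+x_3,0,0)^\top$. Three zeros of $h_b$ lie on the line $x_1+x_2+x_3=0$, which misses $O$. The other three are $(\mu\zeta^2:1:\zeta)$ with $\zeta^3=1$, where the kernel contains $(0,1,-\zeta)^\top$. Only $(\mu:1:1)$ is real, and it lies on $O$ for $\mu=2$ but not for $\mu=-3$. So the parity is even for the even net and odd for the odd net.
\end{example}

By Riemann--Roch, an effective divisor of degree at most five imposes independent conditions on $H^0(L)$. In particular, five points of $O$ determine a real section up to a scalar.

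\begin{lemma}\label{lem:zeros}
Let $k+2l\le6$ and $(k,l)\ne(5,0)$. For the even net there is a $b$ such that $h_b$ has exactly $k$ simple and $l$ multiple zeros on $O$. Their total multiplicity is either at most four, or it is six and $b$ is real.
\end{lemma}

\begin{proof}
If $k+2l\le4$, choose $k$ simple and $l$ double points on $O$, and add points outside $O$ to reach degree four. The residual divisors form a pencil without base points, and a general one avoids $O$.

Otherwise choose multiplicities $m_j$ with sum six, of which $k$ are equal to $1$ and $l$ are $2$ or $3$. There are at least three of them. By parity, a section vanishing at five points of $O$ has its sixth zero on $O$. Identify $O$ with $\R/\mathbb Z$ through the group law. By Abel's theorem there is then a constant $c$ such that $\sum m_j[\theta_j]$ is the divisor of a section if and only if $\sum m_j\theta_j=c$. This equation has solutions with distinct $\theta_j$. The section can be taken real, and so can $b$.
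\end{proof}

Inserted in \eqref{eq:rankone}, these $b$ realize all finite pairs of row 1 except $(5,0)$. For that pair take the odd net and five distinct points of $O$; by parity the sixth zero is not on $O$. The choice $b=0$ gives $(0,\infty)$.

\begin{example}[Block diagonal webs]\label{ex:block}
Let $B$ be the even net, let $G=\diag(y,y,1)$ with $y\in\R$, and consider the web
\begin{equation}\label{eq:block}
(B(x)+x_0G)\oplus x_0 .
\end{equation}
It has no matrix of rank one. Its semidefinite points of rank two form the curve $O$ in the plane $x_0=0$ and a set $\Sigma$ in the chart $x_0=1$, where $B(x)+G$ is positive semidefinite of rank one. To find $\Sigma$, put
\[
\nu(z)=(z_1^2+3z_2z_3,\ z_2^2+3z_1z_3,\ z_3^2+3z_1z_2).
\]
Then $zz^\top=B(x)+\diag\nu(z)$ for $x=-(z_2z_3,z_1z_3,z_1z_2)$. So the rank-one scheme $X$ of $B(x)+x_0G$ is the Veronese image of the intersection of the conics $\nu_1=\nu_2$ and $\nu_1=y\nu_3$. It misses the plane $x_0=0$, hence it is finite. The set $\Sigma$ corresponds to the real solutions of $\nu(z)=(y,y,1)$, up to sign.

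The first conic is the line pair $(z_1-z_2)(z_1+z_2-3z_3)=0$. On the line $z=(c,c,d)$ we have $\nu_3>0$ at real points, and the second conic becomes
\[
(1-3y)c^2+3cd-yd^2=0,\qquad\text{with discriminant }9+4y-12y^2 .
\]
On the line $z=(3c+d,3c-d,2c)$, the equation $\nu(z)=(y,y,1)$ means
\[
112c^2=1+3y,\qquad 112d^2=31y-27 .
\]
The common point of the two lines is a solution only for $y=27/31$. This gives the following data.
\[
\begin{array}{c|c|c|c|c|c}
y&-1&1&(1-2\sqrt7)/6&27/31&(1+2\sqrt7)/6\\\hline
\text{lengths at }\Sigma&\text{none}&1,1,1,1&2&3,1&2,1,1\\\hline
(e',s')&(0,0)&(4,0)&(0,1)&(1,1)&(2,1)
\end{array}
\]
Here $e'$ and $s'$ count the ellipses and segments that $\Sigma$ exposes. At each multiple point one of the two conics is smooth, so the face is a segment by Lemma~\ref{lem:local}. The points of $O$ expose segments too. Thus \eqref{eq:block} realizes $(e,\infty)$ in row 0 for $e=0,1,2,4$.
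\end{example}

\begin{example}
The pair $(3,\infty)$ in row 0 is realized by
\[
\begin{bmatrix}x_0&x_1&x_2\\x_1&x_0&x_3\\x_2&x_3&x_0\end{bmatrix}\oplus(2x_0-x_1-x_2-x_3).
\]
The first block has four reduced rank-one points, with $x_0=1$, $x_i=\pm1$ and $x_1x_2x_3=1$. The last entry is positive at three of them and negative at the fourth. The plane where it vanishes contains the point $(3,2,2,2)$, at which the first block is definite. So this plane carries a curve of points that expose segments.
\end{example}

\begin{proposition}\label{pro:perturb}
Let $(e',s')$ be a pair from Example~\ref{ex:block} and $(k,l)$ a pair from Lemma~\ref{lem:zeros}. Then some web without rank-one matrices has $(e,s)=(e'+k,s'+l)$.
\end{proposition}

\begin{proof}
A finite intersection of two conics imposes independent conditions on conics. So every polynomial in $x$ is congruent to a unique affine function modulo the ideal $J$ of $X$ in the chart $x_0=1$. This ideal is defined over $\R$. For each $b$, let $\Delta_b(x_0,x)$ be the hermitian matrix of linear forms with $\Delta_b(1,x)\equiv b(x)b(x)^*$ modulo $J$. It is real if $b$ is real. Consider
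\[
M_{\eps,b}=\begin{bmatrix}B(x)+x_0G+\eps^2\Delta_b(x_0,x)&\eps\,b(x)\\ \eps\,b(x)^*&x_0\end{bmatrix}
\]
for small $\eps$ and for $b$ near the triple $b_0$ given by Lemma~\ref{lem:zeros}. These are webs without rank-one matrices. By compactness, their semidefinite rank-two points lie near $\Sigma\cup O$. Conversely, real rank-two points near $\Sigma\cup O$ are semidefinite.

\emph{Near $\Sigma$.} The Schur complement of the entry $x_0=1$ is $B+G+\eps^2(\Delta_b-bb^*)$, and the entries of $\Delta_b-bb^*$ lie in $J$. Take one more Schur complement, and let $g$ be the vector of the four resulting real equations for $\eps=0$. These generate $J$ locally. So the equations for general $\eps$ are $(I+\eps^2T)g$, with a matrix $T$ that is analytic in $(x,\eps,b)$. For small $\eps$ they define the same scheme. This contributes $(e',s')$.

\emph{Near $O$.} At a point of $O$, take the Schur complement of a definite $2\times2$ principal submatrix of the first block. For $\eps=0$, its diagonal entries are $x_0$ and a local equation of $\det(B+x_0G)=0$, and they have independent differentials. So for small $\eps$ they define a smooth arc. It is parametrized by the coordinate $\theta$ of $O$ and depends analytically on $(\eps,b)$. On this arc the off-diagonal entry is $\eps h_{\eps,b}(\theta)$, where $h_{\eps,b}$ is analytic in all variables and $h_{0,b}=h_b$. For $\eps\ne0$, the simple zeros of $h_{\eps,b}$ give ellipses and its multiple zeros give segments.

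Let $\theta_j$ be the zeros of $h_{b_0}$ on $O$, with multiplicities $m_j$. We solve the equations
\begin{equation}\label{eq:jets}
\partial_\theta^{\,i}h_{\eps,b}(\theta_j)=0,\qquad 0\le i<m_j,
\end{equation}
by the implicit function theorem at $(\eps,b)=(0,b_0)$. If $\sum m_j\le4$, the derivative with respect to $b$ is onto by Riemann--Roch. If $\sum m_j=6$, we keep $b$ real, so that the equations are real, and we let $\theta_1$ vary as well. The derivative with respect to $\theta_1$ is nonzero exactly in the equation with $j=1$ and $i=m_1-1$. The other five equations are independent in $b$. So the derivative is onto in this case too.

Hence \eqref{eq:jets} has solutions for small $\eps$ that tend to the initial one. By Rolle's theorem, $h_{\eps,b}$ has at most $m_j$ zeros near $\theta_j$, counted with multiplicity. By continuity there are no zeros elsewhere. This contributes $(k,l)$.
\end{proof}

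Proposition~\ref{pro:perturb} completes row 0. For $s=0$, add $e'\in\{0,4\}$ and $k\in\{0,1,2,3,4,6\}$ to obtain $e=0,\dots,8$ and $10$. For $1\le s\le4$, take $s'=1$, $e'\in\{0,1,2\}$ and $l=s-1$ to obtain every $e\le10-2s$.

\section{On hermitian quartic spectrahedra}\label{sec:helso}

Suppose that the complex quartic $\det M=0$ of a web has exactly $\eta$ singular points, all of them nodes of rank two. If $\rho$ of them are real and $\sigma$ of them are semidefinite, we say the web has \emph{type} $(\eta,\rho,\sigma)$. Degtyarev and Itenberg \cite[Theorem~1.1]{DI} proved that real symmetric webs of type $(10,\rho,\sigma)$ exist if and only if $\rho$ and $\sigma$ are even, $0\le\sigma\le\rho\le10$ and $\rho\ge2$.

Hels{\o} \cite[Conjecture~1.3]{Hel} conjectured that the types of hermitian webs are these and the ones in Theorem~\ref{thm:helso}. His Theorem~1.2 bounds $\eta$, and we do not revisit that direction. He found examples by deforming symmetric webs, leaving 64 triples unrealized. We follow his idea of deforming, and control the deformation with the Cayley--Bacharach theorem.

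Let $M$ be a real symmetric web with ten nodes $p_1,\dots,p_{10}$ as above. Its type is stable under small real symmetric perturbations. For a skew-symmetric $4\times4$ matrix $S$ of linear forms on $\P^3$, let $\lambda_j(S)$ be the value of $S(p_j)$ on a fixed basis of $\ker M(p_j)$.

\begin{lemma}\label{lem:nine}
After an arbitrarily small real symmetric perturbation of $M$, any nine of the functionals $\lambda_1,\dots,\lambda_{10}$ are linearly independent over $\C$.
\end{lemma}

\begin{proof}
Let $p_1$ be a real node. After a real congruence, $M$ has the form \eqref{eq:ranktwo} with the first choice of $P$, except that $I$ is replaced with a diagonal matrix of signs. Parametrize the conic $q=0$ by $\adj P=vv^\top$. As $Q$ varies, $w=v^\top Q$ runs through all pairs of binary cubics. So a small real perturbation of $Q$ makes $w_1,w_2$ coprime. A complex congruence then restores $I$ and keeps them coprime.

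Put $N=qR-Q^\top\adj(P)Q$. The entries of $N+qtI$ are minors of $M$ of order three. On the conic, $N=-w^\top w$ has rank one and is not scalar. Hence $p_2,\dots,p_{10}$ lie over $q\ne0$ and project bijectively onto the intersection of the cubics $N_{11}=N_{22}$ and $N_{12}=0$. Any eight of these nine points impose independent conditions on cubics.

Take
\[
S=\begin{bmatrix}0&Q'\\-Q'^\top&R'\end{bmatrix}
\]
with $Q'$ and the skew-symmetric $R'$ linear in $x$. Then $\lambda_1(S)=0$. For $j\ge2$, the kernel of $M(p_j)$ is spanned by the columns of $\left[\begin{smallmatrix}-P^{-1}Q\\I\end{smallmatrix}\right]$. So, up to a nonzero factor independent of $S$, $\lambda_j(S)$ is the value at the image of $p_j$ of the cubic
\[
\chi=\bigl(qR'-Q^\top\adj(P)Q'+Q'^\top\adj(P)Q\bigr)_{12}.
\]
On the conic, $\chi=w_1'w_2-w_1w_2'$ with $w'=v^\top Q'$. This is an arbitrary binary sextic, because $w_1,w_2$ are coprime. The term $qR'_{12}$ is an arbitrary multiple of $q$. Hence $\chi$ is an arbitrary cubic. As $\lambda_1\ne0$, any nine functionals that include $\lambda_1$ are independent.

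This property is open. We repeat the argument at a second real node, which exists since $\rho\ge2$. Every set of nine nodes contains one of the two.
\end{proof}

\begin{theorem}\label{thm:helso}
Let $0\le\sigma\le\rho\le\eta\le8$ and $\rho\equiv\eta\pmod2$. Then there is a web of hermitian $4\times4$ matrices of type $(\eta,\rho,\sigma)$.
\end{theorem}

\begin{proof}
Put $\rho_0=10-(\eta-\rho)\ge\rho+2$ and $\sigma_0=2\lceil\sigma/2\rceil$. By \cite{DI} there is a real symmetric web $M$ of type $(10,\rho_0,\sigma_0)$, and we may assume that it satisfies Lemma~\ref{lem:nine}. Let $T$ consist of all its non-real nodes, $\sigma$ semidefinite nodes and $\rho-\sigma$ indefinite real nodes. Then $|T|=\eta$.

For small real $S$, consider the hermitian web $M+\ii S$. All singular points of its quartic lie near the $p_j$. Near $p_j$, write a $2\times2$ Schur complement as
\[
\begin{bmatrix}y_1&y_3+\ii\psi\\y_3-\ii\psi&y_2\end{bmatrix}.
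\]
Since $p_j$ is a node, $y=(y_1,y_2,y_3)$ are local coordinates. The function $\psi(y,S)$ is analytic and vanishes for $S=0$. Put $\psi_j(S)=\psi(0,S)$. Its differential at $S=0$ is a nonzero multiple of $\lambda_j$.

Locally the quartic is $y_1y_2-y_3^2=\psi^2$. At a singular point, the vanishing of the gradient gives $|y|=O(|S|\,|\psi|)$. The equation itself then forces $\psi=0$ and $y=0$. So there is a singular point near $p_j$ if and only if $\psi_j(S)=0$. It is then unique and is a node of rank two. If $p_j$ is real, it is real and has the same signature.

With conjugate charts at conjugate nodes, the corresponding functions $\psi_j$ are complex conjugate, and those at real nodes are real. By Lemma~\ref{lem:nine}, the equations $\psi_j=0$ for $p_j\in T$ therefore define a real analytic manifold near $S=0$. As $|T|\le8$, no other $\lambda_j$ vanishes identically on its tangent space. Along a curve in this manifold with a general tangent direction, exactly the nodes in $T$ survive.
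\end{proof}

\section{Matrices of higher order}\label{sec:higher}

We return to arbitrary $n$. We use one consequence of Lascoux's resolution \cite{Las}, see also \cite[Section~6.1]{Wey}. In the minimal free resolution over $\C$ of the quotient by the $k\times k$ minors of a generic square matrix, the $i$-th module is generated in degree $k+i-1$ for $i=1,2,3$. The idea of restricting linear syzygies to a linear subspace is due to Eisenbud, Green, Hulek and Popescu \cite{EGHP}. The following variant allows the intersection to have further components of any dimension.

\begin{lemma}\label{lem:lift}
Let $2\le r<n$, and let $X$ be a finite union of isolated points of $Z_r$, with their scheme structure. Every section of $\cO_{Z_r}(n-r)$ that vanishes outside $X$ is the restriction of a form of degree $n-r$.
\end{lemma}

\begin{proof}
Pull the resolution for $k=n-r+1$ back to $\P^3$ and twist it by $n-r$. We obtain a complex $\mathcal G_\bullet$ that is exact outside $Z_r$ and has zeroth homology $\cO_{Z_r}(n-r)$. Here $\mathcal G_0=\cO(n-r)$, and $\mathcal G_i$ is a sum of copies of $\cO(-i)$ for $i=1,2,3$. So $H^i(\P^3,\mathcal G_i)=0$ for all $i\ge1$. Consequently $H^0(\mathcal G_0)$ maps onto the hypercohomology group $\mathbb H^0(\P^3,\mathcal G_\bullet)$.

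Let $U=\P^3\setminus(Z_r\setminus X)$ and $U'=\P^3\setminus X$. The complex is exact on $U\cap U'$, so the Mayer--Vietoris sequence gives
\[
\mathbb H^0(\P^3,\mathcal G_\bullet)=\mathbb H^0(U,\mathcal G_\bullet)\oplus\mathbb H^0(U',\mathcal G_\bullet).
\]
On $U$ all homology sheaves have finite support, so the first summand is $H^0(\cO_X(n-r))$. A form mapping to the given section in the first summand and to zero in the second has the required restriction.
\end{proof}

\begin{theorem}\label{thm:higher}
Let $W$ be a three-dimensional joint numerical range of three hermitian $n\times n$ matrices. Then $W$ has at most $\binom{n+1}{3}$ two-dimensional faces. If $s<\infty$, then even
\[
a+e+2s\le\binom{n+1}{3}.
\]
\end{theorem}

\begin{proof}
For $2\le r<n$, let $X_r$ be the part of $Z_r$ supported at its isolated points of corank exactly $r$. The $X_r$ are mutually disjoint. By Lemma~\ref{lem:local}, their total length is at least $a+e$, and at least $a+e+2s$ if $s<\infty$.

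Choose a linear form $\ell$ that vanishes at no point of any $X_r$, and multiply the forms of Lemma~\ref{lem:lift} by $\ell^{r-2}$. We obtain forms of degree $n-2$ with an arbitrary restriction to $X_r$. They vanish on $X_{r'}$ for $r'>r$, because $X_{r'}$ is a subscheme of $Z_r\setminus X_r$. By this triangular structure, forms of degree $n-2$ take arbitrary values on the scheme $\bigcup_rX_r$. Its length is therefore at most the dimension $\binom{n+1}{3}$ of the space of these forms.
\end{proof}

The bound is attained for $n=3$ by \cite{SWZ} and for $n=4$ by Theorem~\ref{thm:main}. For $n=5$ it is attained by the quintic spectrahedra with twenty nodes on the boundary found by Brysiewicz, Kozhasov and Kummer \cite{BKK}. We do not determine the maximum for $n\ge6$.

\end{document}
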